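\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Prop]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\st}{\sqrt{t}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Hardy spaces and harmonic weights: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be a positive $L$-harmonic function such that the Doob transform of
$\exp(-tL)$ has two-sided Gaussian bounds. Preisner, Sikora and Yan proved that
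the Hardy space $H^1_L$ is generated by atoms orthogonal to $h$, provided that
$h^{-1}$ satisfies a Muckenhoupt condition. We give a short self-contained
proof, in which the atoms come from one telescoping inequality and the
Hahn--Banach theorem. We also show that the Muckenhoupt condition follows from
the other assumptions, and that the atoms can be chosen bounded.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Background}
A function on $\RR^n$ has an integrable heat maximal function exactly when it is
an $\ell^1$-combination of atoms with integral zero, see \cite{FS,Co,La}. Hardy
spaces $H^1_L$ for other self-adjoint operators $L$ are studied systematically in
\cite{HLMMY}, where the atoms have the form $a=Lb$. For semigroups with
two-sided Gaussian bounds, Dziuba\'nski and Preisner \cite{DP} obtained atoms of
the classical kind, orthogonal to a bounded $L$-harmonic function. Preisner,
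Sikora and Yan \cite{PSY} extended this to harmonic functions $h$ that may be
unbounded or tend to zero. Their theorem covers many Dirichlet Laplacians,
Schr\"odinger operators and Bessel operators, and it was developed further in
\cite{PS}.

The proof in \cite{PSY} passes from the maximal function to the area function,
then to the vertical square function, and then to weighted $L$-atoms by way of
tent spaces. It also needs H\"older continuity of the heat kernel and a separate
argument that embeds a completion in $L^1$. The square functions can be avoided
by using the maximal characterizations of \cite{SY,DKKP} together with the
cancellation argument of \cite[Section 4]{PS}. Those characterizations, which
hold for more general kernels, rest on finite propagation speed, kernel bounds
for spectral multipliers, reproducing formulas and Whitney coverings. The route
of \cite{DP} goes through Uchiyama's theorem \cite{U} and the grand maximal
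function. Even the short Euclidean proofs \cite{Cal,W} combine a reproducing
formula with a decomposition of level sets.

The proof below uses none of these tools. Beyond measure theory and the
Hahn--Banach theorem, it quotes only the unweighted Hardy--Littlewood maximal
theorem.

\subsection{Assumptions and main result}
We work in the setting of \cite{PSY}. Thus $(X,d)$ is a metric space and $\mu$
is a doubling Borel measure with $\mu(X)=\infty$. Balls are open and have
finite positive measure. The operator $L$ is non-negative and self-adjoint on
$L^2(\mu)$, and $T_t=\exp(-tL)$ has a kernel such that
\begin{equation}\label{UG}\tag{UG}
0\le T_t(x,y)\le \frac{C}{\mu(B(x,\st))}\,e^{-d(x,y)^2/(ct)},
\qquad x,y\in X,\ t>0.
\end{equation}
Write $\mu_v$ for the measure $v\,d\mu$. We are given a function
$h:X\to(0,\infty)$ with three properties:
\begin{enumerate}
\item[(H1)] $T_th=h$ a.e., for every $t>0$;
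\item[(H2)] the measure $\mu_{h^2}$ is doubling;
\item[(H3)] for all $x,y\in X$ and $t>0$,
\[
\frac{C^{-1}e^{-d(x,y)^2/(c_1t)}}{\mu_{h^2}(B(x,\st))}
\le\frac{T_t(x,y)}{h(x)h(y)}
\le\frac{C\,e^{-d(x,y)^2/(c_2t)}}{\mu_{h^2}(B(x,\st))}.
\]
\end{enumerate}

Let $M_Lf=\sup_{t>0}|T_tf|$. As usual, this means the least function, up to
null sets, that dominates each $|T_tf|$ a.e. The space $H^1_L(X)$ is the
completion of $\{f\in L^2(\mu):M_Lf\in L^1(\mu)\}$ in the norm
$\norm{M_Lf}_{L^1(\mu)}$.

\begin{Defn}\label{atoms}
A \emph{$[\mu,h]$-atom} is a function $a$ such that, for some ball $B$,
\[
\supp a\subseteq B,\qquad
\norm{a}_{L^2(h^{-1}\mu)}\le\mu_h(B)^{-1/2},\qquad
\int ah\,d\mu=0.
\]
The space $H^1_{at}[\mu,h]$ consists of the sums $\sum_i\lambda_ia_i$ of such
atoms with $\sum_i|\lambda_i|<\infty$. Its norm is the infimum of
$\sum_i|\lambda_i|$ over all representations.
\end{Defn}

By the Cauchy--Schwarz inequality $\norm{a}_{L^1(\mu)}\le1$, so these sums
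converge in $L^1(\mu)$. The space $H^1_{at}[\mu,h]$ is complete, because every
absolutely convergent series in it is again such a sum.

\begin{Main}\label{main}
Under the assumptions above,
\[
H^1_L(X)=H^1_{at}[\mu,h]=\{f\in L^1(\mu):M_Lf\in L^1(\mu)\},
\]
and $\norm{M_Lf}_{L^1(\mu)}\simeq\norm{f}_{H^1_{at}[\mu,h]}$. Moreover, the
atoms in the decomposition of $f$ can be chosen so that $|a|\le h/\mu_h(B)$.
\end{Main}

Theorem A of \cite{PSY} gives $H^1_L(X)=H^1_{at}[\mu,h]$ under the same
assumptions and the further hypothesis $h^{-1}\in A_{p_0}(\mu_{h^2})$, for a
suitable $p_0\le2$. Lemma \ref{A1} shows that $h^{-1}\in A_1(\mu_{h^2})$
always holds. Hence Theorem \ref{main} contains their result for every value of
$p_0$.

The new step is Proposition \ref{key}. After the Doob transform, let $P_t$ be
the semigroup, $g$ a test function, and $\theta_t$ a majorant of $|P_tf|$ that
decreases in $t$. We follow the quantity
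\begin{equation}\label{idea}
\min_{c\in\RR}\big\{c\,P_tf(x)+2\theta_t(x)\,P_t|g-c|(x)\big\}.
\end{equation}
Its integral is at least $\int fg$ in the limit $t\to0$, and tends to $0$ as
$t\to\infty$. For fixed $c$ and constant $\theta$, the expression in braces
solves the heat equation, so the minimum is a supersolution. The integral can
therefore drop only where $\theta$ changes, and those changes telescope. This
bounds $\int fg$ by a sum of mean oscillations of $g$, which is the dual form of
an atomic decomposition.

We have not seen \eqref{idea} in the literature, but several ideas behind it are
known. It is a Bellman-type function, suggested by the atomic decomposition of
martingales \cite{He}. Slavin and Volberg \cite{SV} proved $H^1$--$BMO$ duality
by Bellman induction, starting from square functions, and the use of a maximal
function as a Bellman variable goes back to \cite{NT}. Approaching maximal
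characterizations through duality goes back to Carleson \cite{Car}.
Proposition \ref{key} is related to the inequality
$|\int fg|\le C\int Nf\cdot g^\sharp$, with $N$ a maximal operator, which is
deduced \emph{from} atoms in \cite[Chapter IV]{St}. The auxiliary Lemmas
\ref{peetre} and \ref{decay} adapt known arguments, credited where they appear.

Section \ref{prel} sets up the Doob transform and proves four lemmas.
Section \ref{seckey} contains the telescoping inequality, and Section
\ref{secproof} deduces Theorem \ref{main}. Section \ref{secapp} gives an
application to the atoms of \cite{PS}.

\section{Preliminaries}\label{prel}

The constants $C,c>0$ in estimates depend only on those in the assumptions,
unless a subscript says otherwise.

\subsection{Doob transform}
Set
\[
\nu=\mu_{h^2},\qquad \sigma=\mu_h,\qquad w=h^{-1},
\qquad\text{so that}\quad d\sigma=w\,d\nu.
\]
Fix $n>0$ with $\nu(B(x,\lambda r))\le C\lambda^n\nu(B(x,r))$ for
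$\lambda\ge1$. Let $P_tf=h^{-1}T_t(hf)$ and $Mf=\sup_{t>0}|P_tf|$. Then $P_t$ is
a strongly continuous self-adjoint semigroup on $L^2(\nu)$. Its kernel with
respect to $\nu$ is $P_t(x,y)=T_t(x,y)/(h(x)h(y))$, the quantity in (H3). By
(H1) we have $P_t1=1$, so $P_t$ preserves $\nu$-integrals and contracts
$L^1(\nu)$. By (H2) and (H3) there is $\eta\in(0,1)$ such that, for every ball
$B$ of radius $r$,
\begin{equation}\label{low}
P_{r^2}(x,y)\ge\eta/\nu(B),\qquad x,y\in B.
\end{equation}

Multiplication by $h$ maps $L^1(\sigma)$ isometrically onto $L^1(\mu)$, and
$M_L(hf)=hMf$. A function $hb$ is a $[\mu,h]$-atom if and only if, for some
ball $B$,
\begin{equation}\label{atom}
\supp b\subseteq B,\qquad \norm{b}_{L^2(\sigma)}\le\sigma(B)^{-1/2},\qquad
\int b\,d\nu=0.
\end{equation}
So we have to compare $\norm{Mf}_{L^1(\sigma)}$ with decompositions of $f$ into
functions satisfying \eqref{atom}.

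\begin{Lem}\label{A1}
We have $P_tw\le Cw$ for all $t>0$. Moreover $w\in A_1(\nu)$, that is,
\begin{equation}\label{a1}
\sigma(B)/\nu(B)\le Cw(x)\qquad\text{for every ball $B$ and every }x\in B.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{UG} and doubling, $T_t1\le C$. Hence $P_tw=w\,T_t1\le Cw$. If $B$ has
radius $r$ and $x\in B$, then \eqref{low} gives
$\eta\,\sigma(B)/\nu(B)\le P_{r^2}w(x)$.
\end{proof}

By symmetry, the first assertion shows that $P_t$ is bounded on $L^1(\sigma)$.
The second gives
\begin{equation}\label{avg}
\frac1{\nu(B)}\int_B|\phi|\,d\nu\le\frac{C}{\sigma(B)}\int_B|\phi|\,d\sigma,
\end{equation}
and also $\sigma(2B)\le C\nu(2B)\inf_Bw\le C\sigma(B)$. Thus $\sigma$ is
doubling. Since $\mu(X)=\infty$, the space $X$ is unbounded. It therefore
contains infinitely many disjoint balls $B(x_j,d(x_j,x_0)/2)$ with
$d(x_j,x_0)\ge1$. Each has measure at least $c\,\sigma(B(x_0,1))$, so
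$\sigma(X)=\infty$.

\subsection{Maximal functions}
The Hardy--Littlewood maximal operator of a doubling measure is of weak type
$(1,1)$ and bounded on $L^2$ for that measure \cite[Chapter III]{CW}. Let $\MM$
be the centred maximal operator of $\nu$. By \eqref{avg} it is dominated by a
multiple of that of $\sigma$. Hence $\MM$ is bounded on $L^2(\sigma)$, and
$\MM f<\infty$ a.e.\ for $f\in L^1(\sigma)$.

\begin{Lem}\label{kernel}
For $\alpha\ge0$, $t>0$ and $x,y\in X$,
\[
\int P_t(y,z)\Big(1+\frac{d(x,z)}{\st}\Big)^{\alpha}|\phi(z)|\,d\nu(z)
\le C_\alpha\Big(1+\frac{d(x,y)}{\st}\Big)^{\alpha+n}\MM\phi(x).
\]
\end{Lem}

\begin{proof}
Put $\rho=\st+d(x,y)$. Then $\nu(B(x,\rho))\le C(\rho/\st)^n\nu(B(y,\st))$, and
$d(y,z)\ge d(x,z)/2$ when $d(x,z)\ge2\rho$. Also
$1+d(x,z)/\st\le(\rho/\st)(1+d(x,z)/\rho)$. By (H3), the integrand is at most
\[
C_\alpha(\rho/\st)^{\alpha+n}\,\nu(B(x,\rho))^{-1}
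e^{-c\,d(x,z)^2/\rho^2}|\phi(z)|.
\]
Integrate over $B(x,\rho)$ and over the dyadic annuli around it.
\end{proof}

Taking $x=y$, we obtain in particular
\begin{equation}\label{cons}
Mf\le C\MM f,\qquad \int P_t(y,z)\,d(y,z)\,d\nu(z)\le C_1\st.
\end{equation}

For $k\in\ZZ$ write $Q_k=P_{4^k}$ and $R_k=P_{3\cdot4^{k-1}}$, so that
\begin{equation}\label{semi}
Q_k=R_kQ_{k-1},\qquad Q_k1=1.
\end{equation}
These are countably many identities between kernels. After deleting a null set
from $X$, we may assume that they hold at every point. Define
\[
Nf(x)=\sup_{k\in\ZZ}\,\sup_{y\in X}
\frac{|Q_kf(y)|}{(1+2^{-k}d(x,y))^{2n}}.
\]
The next lemma is the absorption argument of Str\"omberg and Torchinsky
\cite[Chapter V]{ST}, used also in \cite{DKKP,SY}. Here \eqref{semi} takes the
place of a reproducing formula.

\begin{Lem}\label{peetre}
If $f\in L^1(\sigma)$, then
$\norm{Nf}_{L^1(\sigma)}\le C\norm{Mf}_{L^1(\sigma)}$.
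\end{Lem}

\begin{proof}
Lemma \ref{kernel} with $\alpha=0$ gives $Nf\le C\MM f<\infty$ a.e. Fix $x$ with
$Nf(x)<\infty$. For a.e.\ $z$,
\[
|Q_{k-1}f(z)|\le Nf(x)^{1/2}\,(1+2^{1-k}d(x,z))^{n}\,Mf(z)^{1/2}.
\]
Apply $R_k$ and use Lemma \ref{kernel} with $\alpha=n$ to get
\[
|Q_kf(y)|\le C\,Nf(x)^{1/2}\,(1+2^{-k}d(x,y))^{2n}\,
\MM\big((Mf)^{1/2}\big)(x).
\]
It follows that $Nf(x)\le C[\MM((Mf)^{1/2})(x)]^2$. Now use the boundedness of
$\MM$ on $L^2(\sigma)$.
\end{proof}

\subsection{Functions with integral zero}
The following decay estimate replaces the H\"older continuity of the kernel
proved in \cite{DP}. It is the Doeblin--Harris argument from the theory of
Markov chains, cf.\ \cite{HM}. In this subsection $\norm{\cdot}_1$ is the norm
of $L^1(\nu)$.

\begin{Lem}\label{decay}
There is $\delta>0$ with the following property. If $b\in L^1(\nu)$ is
supported in $B(x_0,r)$ and $\int b\,d\nu=0$, then
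$\norm{P_tb}_1\le C(r/\st)^{2\delta}\norm{b}_1$ for all $t>0$.
\end{Lem}

\begin{proof}
Let $J(\phi)=\int d(x_0,y)|\phi(y)|\,d\nu(y)$. Suppose that $\int\phi\,d\nu=0$,
and let $B=B(x_0,\rho)$. By \eqref{low}, the kernel
$P_{\rho^2}(x,y)-\eta\chi_B(x)\chi_B(y)/\nu(B)$ is non-negative. Its integral
in $x$ equals $1-\eta\chi_B(y)$. Since
$\int_B\phi\,d\nu=-\int_{B^c}\phi\,d\nu$, we get
\[
\norm{P_{\rho^2}\phi}_1
\le\int(1-\eta\chi_B)|\phi|\,d\nu+\eta\int_{B^c}|\phi|\,d\nu
\le(1-\eta)\norm{\phi}_1+2\eta J(\phi)/\rho.
\]
By the triangle inequality and \eqref{cons},
\[
J(P_{\rho^2}\phi)\le J(\phi)+C_1\rho\norm{\phi}_1.
\]
Put $q=1-\eta/2$, $K=2+(1+4C_1)/q$ and $\rho_j=4K^jr$. Let $\phi_0=b$ and
$\phi_{j+1}=P_{\rho_j^2}\phi_j$. The two inequalities above give, by induction,
\[
\norm{\phi_j}_1\le q^j\norm{b}_1,\qquad
J(\phi_j)\le q^j\norm{b}_1\,\rho_j/4.
\]
As $\sum_{i<j}\rho_i^2\le\rho_j^2$ and $P_t$ contracts $L^1(\nu)$, we have
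$\norm{P_tb}_1\le q^j\norm{b}_1$ for $t\ge\rho_j^2$. For $t<\rho_0^2$ we have
$\norm{P_tb}_1\le\norm{b}_1$. The lemma follows with $\delta$ defined by
$K^{-2\delta}=q$.
\end{proof}

\section{A telescoping inequality}\label{seckey}

Let $\GG$ be the space of bounded real Borel functions with bounded support. By
Lemma \ref{A1}, every $g\in\GG$ satisfies
\begin{equation}\label{test}
|g|\le C_gw,\qquad P_t|g|\le C_gw\quad(t>0).
\end{equation}
For a ball $B$ put
\[
\osc(g,B)=\frac1{\nu(B)^2}\int_B\int_B|g(y)-g(y')|\,d\nu(y)\,d\nu(y').
\]

\begin{Prop}\label{key}
Let $f$ be real, with $f,Nf\in L^1(\sigma)$. There are functions
$\beta_m\ge0$, $m\in\ZZ$, such that $\sum_m\beta_m\le C\,Nf$ a.e.\ and
\[
\Big|\int fg\,d\nu\Big|
\le\sum_{m\in\ZZ}\int\beta_m(z)\osc\big(g,B(z,2^m)\big)\,d\nu(z)
\qquad\text{for all }g\in\GG.
\]
\end{Prop}

\begin{proof}
Set
\[
u_k=Q_kf,\qquad \theta_k(x)=4^n\inf_{B(x,2^k)}Nf.
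\]
The function $\theta_k$ is upper semicontinuous and decreases as $k$ increases.
The definition of $N$ gives $|u_k|\le\theta_k\le4^nNf$. Also
$\theta_k(x)\le4^n\norm{Nf}_{L^1(\sigma)}/\sigma(B(x,2^k))$, so $\theta_k(x)$ is
finite and tends to $0$ as $k\to+\infty$. For $g\in\GG$ define
\[
\Phi_k(x,c)=c\,u_k(x)+2\theta_k(x)\,Q_k|g-c|(x),\qquad
F_k(x)=\inf_{c\in\RR}\Phi_k(x,c).
\]
The infimum may be taken over rational $c$, so $F_k$ is measurable.

\smallskip
\noindent\textbf{Step 1: the two ends.}
We have
\[
u_k\,Q_kg\le F_k\le2\theta_k\,Q_k|g|.
\]
The upper bound is the choice $c=0$. The lower bound holds because
$|u_k|\,|Q_kg-c|\le\theta_kQ_k|g-c|$ for every $c$. By \eqref{test} we get
$|F_k|\le C_g\theta_kw$. So $F_k\in L^1(\nu)$, and $\int F_k\,d\nu\to0$ as
$k\to+\infty$ by dominated convergence. At the other end,
\[
\int F_k\,d\nu\ge\int f\,P_{2\cdot4^k}g\,d\nu\longrightarrow\int fg\,d\nu
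\qquad(k\to-\infty),
\]
since $P_tg\to g$ in $L^2(\nu)$ as $t\to0$, and
$|fP_tg|\le C_g|f|w\in L^1(\nu)$. As $R_k$ preserves integrals, telescoping
yields
\begin{equation}\label{tele}
\int fg\,d\nu\le\sum_{k\in\ZZ}\int(R_kF_{k-1}-F_k)_+\,d\nu.
\end{equation}

\smallskip
\noindent\textbf{Step 2: from one scale to the next.}
Fix $k$ and $x$. For real $b$ and $c$ we have
$Q_k|g-c|\ge|c-b|-Q_k|g-b|$ and $|u_k|\le\theta_k$. Therefore
\[
\Phi_k(x,c)-\Phi_k(x,b)\ge\theta_k(x)\big(|c-b|-4Q_k|g-b|(x)\big).
\]
If $\theta_k(x)>0$, it follows that $\Phi_k(x,\cdot)$ attains its minimum at
some $c$, and that
\begin{equation}\label{min}
|c-b|\le4Q_k|g-b|(x)\qquad\text{for every }b\in\RR.
\end{equation}
If $\theta_k(x)=0$, then $\Phi_k(x,\cdot)\equiv0$, and $c=Q_kg(x)$ is a
minimizer satisfying \eqref{min}.

Use this one number $c$ in the bound $F_{k-1}(z)\le\Phi_{k-1}(z,c)$, for all
$z$. By \eqref{semi},
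\[
R_kF_{k-1}(x)\le\Phi_k(x,c)
+2\int R_k(x,z)\big(\theta_{k-1}(z)-\theta_k(x)\big)\,Q_{k-1}|g-c|(z)\,d\nu(z).
\]
Here $\Phi_k(x,c)=F_k(x)$. In
$Q_{k-1}|g-c|(z)=\int Q_{k-1}(z,y)|g(y)-c|\,d\nu(y)$ apply \eqref{min} with
$b=g(y)$. The number $c$ disappears, and we obtain
\begin{multline}\label{step}
(R_kF_{k-1}-F_k)_+(x)\le8\iiint\big(\theta_{k-1}(z)-\theta_k(x)\big)_+
\,|g(y)-g(y')|\\
\times R_k(x,z)\,Q_{k-1}(z,y)\,Q_k(x,y')\,d\nu(y')\,d\nu(y)\,d\nu(z).
\end{multline}

\smallskip
\noindent\textbf{Step 3: summation.}
Given $x,z,y,y'$, let $m\ge k$ be the least integer such that $x,y,y'$ all lie
in $B=B(z,2^m)$. Since $B(x,2^k)\subseteq B(z,2^{m+1})$, we have
$\theta_k(x)\ge\theta_{m+1}(z)$, and so
\[
\big(\theta_{k-1}(z)-\theta_k(x)\big)_+\le\theta_{k-1}(z)-\theta_{m+1}(z).
\]
In (H3), the volume factor of each of the three kernels is at most
$C2^{n(m-k)}/\nu(B)$. If $m>k$, then one of $d(x,z)$, $d(z,y)$, $d(x,y')$ is at
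least $2^{m-2}$. Hence, for $m\ge k$,
\[
R_k(x,z)\,Q_{k-1}(z,y)\,Q_k(x,y')
\le\frac{C\,2^{3n(m-k)}\exp(-c\,4^{m-k})}{\nu(B)^3}
\le\frac{C\,2^{k-m}}{\nu(B)^3}.
\]
Insert both bounds in \eqref{step}. For each $m$ and $z$, integrate over
$x,y,y'\in B$. Then \eqref{tele} becomes
\[
\int fg\,d\nu\le C\sum_{k\in\ZZ}\sum_{m\ge k}2^{k-m}
\int(\theta_{k-1}-\theta_{m+1})(z)\osc\big(g,B(z,2^m)\big)\,d\nu(z).
\]
The same holds for $-g$. This is the required inequality, with
\[
\beta_m=C\sum_{j\ge0}2^{-j}(\theta_{m-j-1}-\theta_{m+1}).
\]
Finally, $\theta_{m-j-1}-\theta_{m+1}$ is a sum of $j+2$ consecutive differences
$\theta_{l-1}-\theta_l\ge0$, and $\sum_l(\theta_{l-1}-\theta_l)\le4^nNf$.
Therefore $\sum_m\beta_m\le C\sum_{j\ge0}2^{-j}(j+2)\,Nf\le C\,Nf$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Let $\mathcal H=\{f\in L^1(\mu):M_Lf\in L^1(\mu)\}$, normed by
$\norm{M_Lf}_{L^1(\mu)}$.

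\medskip
\noindent\textbf{Proof of $\mathcal H\subseteq H^1_{at}[\mu,h]$.}
Let $hf\in\mathcal H$, so that $f,Mf\in L^1(\sigma)$. The kernel is real, so we
may treat real and imaginary parts separately and assume that $f$ is real. By
Lemma \ref{peetre}, Proposition \ref{key} applies.

A doubling space is separable. So for each $m$ we can partition $X$ into
countably many non-empty Borel sets $E$ of diameter less than $2^m$. To the pair
$(m,E)$ attach a ball $B$ of radius $2^{m+1}$ centred in $E$. For $z\in E$ we
have $B(z,2^m)\subseteq B\subseteq B(z,2^{m+2})$, and hence
$\osc(g,B(z,2^m))\le C_2\osc(g,B)$. Attach also the number
$\gamma=C_2\int_E\beta_m\,d\nu$, and enumerate all the pairs $(B,\gamma)$ as
$(B_i,\gamma_i)$. Proposition \ref{key} gives
\begin{equation}\label{sparse}
\Big|\int fg\,d\nu\Big|\le\sum_i\gamma_i\osc(g,B_i)
=\iint|g(y)-g(y')|\,d\tau(y,y'),\qquad g\in\GG,
\end{equation}
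where $\tau=\sum_i\gamma_i\,\nu(B_i)^{-2}\,(\nu\otimes\nu)|_{B_i\times B_i}$.
Put $\lambda_i=2\gamma_i\,\sigma(B_i)/\nu(B_i)$. By \eqref{a1} and Lemma
\ref{peetre},
\begin{equation}\label{coef}
\sum_i\lambda_i\le C\sum_m\int\beta_m\,w\,d\nu
\le C\norm{Nf}_{L^1(\sigma)}\le C\norm{Mf}_{L^1(\sigma)}.
\end{equation}

In particular $\iint w(y)\,d\tau=\frac12\sum_i\lambda_i<\infty$. Hence the
symmetric measure $\tau$ is $\sigma$-finite, and by \eqref{test} the functions
$g(y)-g(y')$, $g\in\GG$, form a subspace of $L^1(\tau)$. By \eqref{sparse},
$\int fg\,d\nu$ is a well-defined functional of norm at most $1$ on this
subspace. The Hahn--Banach theorem provides a function $s$ on $X\times X$, with
$|s|\le1$, such that
\[
\int fg\,d\nu=\iint s(y,y')\big(g(y)-g(y')\big)\,d\tau(y,y')
=\sum_i\lambda_i\int b_i\,g\,d\nu,\qquad g\in\GG,
\]
where
\[
b_i(y)=\frac{\chi_{B_i}(y)}{2\sigma(B_i)\nu(B_i)}
\int_{B_i}\big(s(y,y')-s(y',y)\big)\,d\nu(y').
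\]
We have $|b_i|\le\chi_{B_i}/\sigma(B_i)$, and $\int b_i\,d\nu=0$ by
antisymmetry. So $b_i$ satisfies \eqref{atom}. The series $\sum_i\lambda_ib_i$
converges in $L^1(\sigma)$. Its sum has the same pairing as $f$ with every
$g\in\GG$, so it equals $f$. Thus $hf=\sum_i\lambda_i\,hb_i$ is an atomic
decomposition with $|hb_i|\le h/\mu_h(B_i)$, and \eqref{coef} is the norm
estimate.

\medskip
\noindent\textbf{Proof of $H^1_{at}[\mu,h]\subseteq\mathcal H$.}
Since $P_t$ is bounded on $L^1(\sigma)$, we have
$M(\sum_i\lambda_ib_i)\le\sum_i|\lambda_i|Mb_i$. It is therefore enough to show
that $\norm{Mb}_{L^1(\sigma)}\le C$ whenever $b$ satisfies \eqref{atom} with
$B=B(x_0,r)$. By \eqref{cons},
\[
\int_{2B}Mb\,d\sigma\le C\sigma(2B)^{1/2}\norm{\MM b}_{L^2(\sigma)}\le C.
\]
Now let $D=d(x,x_0)\ge2r$. By \eqref{avg}, $b\in L^1(\nu)$. We bound $P_tb(x)$
in two ways: by (H3) and Lemma \ref{decay} applied to $P_{t/2}(P_{t/2}b)$, and
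by (H3) directly. This gives
\[
|P_tb(x)|\le\frac{C\norm{b}_{L^1(\nu)}}{\nu(B(x,\st))}
\min\Big\{\Big(\frac r{\st}\Big)^{2\delta},\ e^{-D^2/(4c_2t)}\Big\}.
\]
Replace the minimum by the geometric mean, and use
$\nu(B(x_0,2D))\le C(1+D/\st)^n\nu(B(x,\st))$. The Gaussian factor absorbs all
powers of $D/\st$. By \eqref{avg} and $\norm{b}_{L^1(\sigma)}\le1$, we arrive at
\begin{equation}\label{far}
Mb(x)\le C\Big(\frac rD\Big)^{\delta}\frac{\norm{b}_{L^1(\nu)}}{\nu(B(x_0,2D))}
\le\Big(\frac rD\Big)^{\delta}\frac{C}{\sigma(B(x_0,2D))}.
\end{equation}
The $\sigma$-integral of the right side over $2^{j+1}B\setminus2^jB$ is at most
$C2^{-j\delta}$. Summing over $j\ge1$ gives the bound.

\medskip
\noindent\textbf{Proof of $H^1_L(X)=\mathcal H$.}
We now know that $\mathcal H=H^1_{at}[\mu,h]$ with equivalent norms. So
$\mathcal H$ is complete, and finite combinations of atoms are dense in it.
Atoms belong to $L^2(\mu)$, because $h$ is bounded on balls by \eqref{a1}. If
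$f\in L^2(\mu)$, then $|f|\le M_Lf$ a.e.\ by strong continuity. Hence
\[
\{f\in L^2(\mu):M_Lf\in L^1(\mu)\}=L^2(\mu)\cap\mathcal H.
\]
This is a dense subspace of $\mathcal H$, so its completion is $\mathcal H$.
This proves Theorem \ref{main}. \qed

\section{Applications}\label{secapp}

In the examples of \cite[Section 6]{PSY} the Muckenhoupt condition no longer
needs to be checked. The same is true of the reverse H\"older condition assumed
in the first main theorem of \cite{PS}, where $h$ enters the atoms only through
the cancellation.

\begin{Cor}
Under the assumptions of Theorem \ref{main}, $\sup_Bh\le C\mu_h(B)/\mu(B)$ for
every ball $B$. Moreover, Theorem \ref{main} remains true if the size condition
in Definition \ref{atoms} is replaced by
$\norm{a}_{L^2(\mu)}\le\mu(B)^{-1/2}$ or by $\norm{a}_\infty\le\mu(B)^{-1}$,
with the final bound on $|a|$ holding up to a constant.
\end{Cor}

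\begin{proof}
By \eqref{low} and \eqref{UG}, $h(x)h(y)\le C\nu(B)/\mu(B)$ for $x,y\in B$. So
$S=\sup_Bh$ is finite and
\[
S^2\le C\nu(B)/\mu(B)\le CS\,\mu_h(B)/\mu(B),
\]
which is the first claim. Consequently, the atoms constructed in Section
\ref{secproof} satisfy $|a|\le C/\mu(B)$.

Conversely, let $a$ be supported in $B$, with
$\norm{a}_{L^2(\mu)}\le\mu(B)^{-1/2}$ and $\int ah\,d\mu=0$. By \eqref{UG},
$M_L$ is dominated by a multiple of the Hardy--Littlewood maximal operator of
$\mu$. Hence $\int_{2B}M_La\,d\mu\le C$. Outside $2B$ apply \eqref{far} to
$b=a/h$. That estimate used only the support of $b$, its cancellation, and
$\norm{b}_{L^1(\sigma)}=\norm{a}_{L^1(\mu)}\le1$.
\end{proof}

\end{document}
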